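\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newcommand{\defword}[1]{\textbf{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of strong hypercontractivity\\ on stratified complex Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eldredge, Gross and Saloff-Coste deduced strong hypercontractivity on a
stratified complex Lie group from a logarithmic Sobolev inequality for
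the heat kernel. We give a short proof of their theorem by a single
interpolation along the heat semigroup. The interpolation needs no
logarithmic Sobolev inequality, and it yields the optimal time on every
such group.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

In \cite{EGS}, N.~Eldredge, L.~Gross and L.~Saloff-Coste extended strong
hypercontractivity from Gaussian measure to hypoelliptic heat kernel
measures on stratified complex Lie groups. Our purpose is to give a
simpler proof of their main theorem.

The model case is $\mathbb{C}^n$ with standard Gaussian measure.
E.~Nelson \cite{nelson} found the time after which the
Ornstein--Uhlenbeck semigroup contracts $L^q$ into $L^p$, and Gross
\cite{gross75} showed that such bounds are equivalent to a logarithmic
Sobolev inequality. On holomorphic functions the semigroup is the
dilation $f(z)\mapsto f(e^{-t}z)$. S.~Janson \cite{janson83} proved that
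for these functions the time $\frac12\log(p/q)$ suffices, for all
$0<q\le p<\infty$. Other proofs appear in \cite{carlen,janson97,zhou}.
Later Gross \cite{gross99} derived Janson's bound from a logarithmic
Sobolev inequality, on complex manifolds whose Dirichlet form operator
preserves holomorphic functions.

That last condition fails for the heat kernel $\rho_a$ of a nonabelian
stratified complex group $G$. The authors of \cite{EGS} therefore
restrict the Dirichlet form $Q$ of $\rho_a$ to holomorphic functions and
study the generator $B$ of the restriction. Here is their result; norms
refer to $\rho_a$, and the definitions are recalled below.

\begin{theorem}[{\cite[Theorem 7.2]{EGS}}]\label{thm:EGS}
Assume that $c>0$ and $\beta\ge0$ satisfy
\begin{equation}\label{LSI}
\int_G |f|^2\log|f|\,\rho_a\,dx\le cQ(f,f)+\beta\|f\|_2^2+\|f\|_2^2\log\|f\|_2
\end{equation}
for all $f\in\cD(Q)$. If $0<q\le p<\infty$ and $t\ge\frac c2\log(p/q)$, then
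\[
\|e^{-tB}f\|_p\le e^{2\beta(1/q-1/p)}\|f\|_q,\qquad f\in\cH L^q(\rho_a).
\]
\end{theorem}

The proof in \cite{EGS} differentiates a norm with a moving exponent and
uses \eqref{LSI} to control the resulting entropy. Eldredge
\cite{eldredge} obtained a version for log-subharmonic functions on real
stratified groups, passing from \eqref{LSI} through a ``strong''
logarithmic Sobolev inequality. Recently F.~Baudoin and G.~Yang
\cite[Theorem E and Proposition 5.1]{BY} derived \eqref{LSI} on all
stratified groups from Li--Yau estimates, with a constant depending on the
homogeneous dimension.

We shall prove directly that
\begin{equation}\label{sharp}
\|e^{-tB}f\|_p\le\|f\|_q\qquad\text{for }t\ge\frac a4\log\frac pq .
\end{equation}
Testing \eqref{LSI} on exponentials gives $c\ge a/2$, so \eqref{sharp}
contains Theorem \ref{thm:EGS}. The idea is that the heat semigroup $P_s$
averages right translates, and right translates of a holomorphic function
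$f$ are holomorphic. Hence $P_s|f|^q$ is log-subharmonic. By the chain
rule, this makes
\[
s\longmapsto P_s\big[(P_{a-\kappa s}|f|^q)^\kappa\big],\qquad 0\le s\le a/\kappa,
\]
nonincreasing for each fixed $\kappa\ge1$, and comparing the endpoints
gives \eqref{sharp}. The supporting material also becomes shorter. We need
neither cores for $Q$ and $B$, nor the domain of $B$, nor the
subharmonizing approximations of \cite[Section 6]{EGS}.

The ingredients have Euclidean precedents. Semigroup interpolation is the
method of Bakry and \'Emery \cite{BE}, and Janson \cite{janson97} used its
stochastic counterpart for complex hypercontractivity. The identity by
which a lower bound on $\Delta\log U$ makes $U^\kappa$ a supersolution of
a slower heat equation is in Bennett and Bez \cite[Example 3.5]{BB}, who
trace the associated monotonicity to \cite{BCCT}. See \cite{aoki,BNT} for
related approaches to hypercontractivity. Graczyk, Kemp, Loeb and \.Zak
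\cite[Sections 2--4]{GKLZ} use the stability of log-subharmonicity under
averaging, prove contractivity by averaging over rotations, and test
sharpness on exponentials. What we add is the observation that holomorphy
keeps the heat flow log-subharmonic on a noncommutative group, so that the
interpolation requires no gradient estimate.

The sections are arranged as follows.
\begin{itemize}
\item Section \ref{sec:groups} fixes notation and states the textbook facts
about the heat kernel that we use. No result of \cite{EGS} is assumed.
\item Sections \ref{sec:poly} and \ref{sec:B} show that polynomials are dense
and that $e^{-tB}$ is a dilation.
\item Section \ref{sec:strong} proves \eqref{sharp} and Theorem \ref{thm:EGS}.
\item Section \ref{sec:heis}, which is not needed for the proof, compares
the constants.
\end{itemize}

\section{Stratified complex groups}\label{sec:groups}

\subsection{Definitions}

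Let $\mathfrak g=V_1\oplus\dots\oplus V_m$ be a finite-dimensional complex
Lie algebra with $[V_1,V_j]=V_{j+1}$, where $V_m\neq0$ and $V_{m+1}=0$. We
identify its simply connected group $G$ with $\mathfrak g$ by the
exponential map. The product is then a holomorphic polynomial map, $e=0$,
$x^{-1}=-x$, and Lebesgue measure $dx$ is bi-invariant. For
$\lambda\in\mathbb C$, the \defword{dilation} $\delta_\lambda$ multiplies
$V_j$ by $\lambda^j$. It is an automorphism when $\lambda\ne0$.

Fix a Hermitian inner product on $V_1$, with orthonormal basis
$\xi_1,\dots,\xi_n$. Let $X_j,Y_j$ be the real left-invariant vector fields
determined by $\xi_j,i\xi_j$. They have polynomial coefficients and are
antisymmetric with respect to $dx$. Put
\[
\nabla f=(X_1f,Y_1f,\dots,X_nf,Y_nf),\qquad \Delta=\sum_j(X_j^2+Y_j^2).
\]
Since $\delta_\lambda$ acts on $V_1$ as $|\lambda|$ times an isometry,
\begin{equation}\label{dilate}
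\begin{split}
\Delta(f\circ\delta_\lambda)&=|\lambda|^2(\Delta f)\circ\delta_\lambda,\\
\nabla(f\circ\delta_\lambda)\cdot\nabla(\bar g\circ\delta_\lambda)
&=|\lambda|^2(\nabla f\cdot\nabla\bar g)\circ\delta_\lambda .
\end{split}
\end{equation}

\subsection{Holomorphic functions}

Write $\cH$ for the holomorphic functions on $G$, $\cP$ for the
holomorphic polynomials, and $\cP_k$ for those $f\in\cP$ with
$f\circ\delta_\lambda=\lambda^kf$ for all $\lambda$. In coordinates adapted
to the layers, each monomial lies in some $\cP_k$, and each $\cP_k$
contains finitely many monomials. Regrouping the Taylor series of
$f\in\cH$ therefore gives
\begin{equation}\label{taylor}
f(\delta_\lambda x)=\sum_{k\ge0}\lambda^kf_k(x),\qquad f_k\in\cP_k .
\end{equation}

If $f\in\cH$, then $X_jf\in\cH$ and $Y_jf=iX_jf$. Thus $\Delta f=0$, and
\begin{equation}\label{product}
\Delta(f\bar g)=2\,\nabla f\cdot\nabla\bar g,\qquad f,g\in\cH .
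\end{equation}
A smooth function $u>0$ is \defword{log-subharmonic} if $\Delta\log u\ge0$,
or equivalently $|\nabla u|^2\le u\,\Delta u$.

\begin{lemma}\label{lem:lsh}
If $f\in\cH$ and $\epsilon,q>0$, then $(|f|^2+\epsilon)^{q/2}$ is log-subharmonic.
\end{lemma}

\begin{proof}
For $w=|f|^2$ we have $X_jw=2\Re(\bar fX_jf)$ and $Y_jw=-2\Im(\bar fX_jf)$,
while $\Delta w=4\sum_j|X_jf|^2$ by \eqref{product}. So
$|\nabla w|^2=w\,\Delta w\le(w+\epsilon)\Delta w$. This says that
$\Delta\log(w+\epsilon)\ge0$; now multiply by $q/2$.
\end{proof}

\subsection{The heat kernel}\label{subsec:heat}

Let $\rho_s$ be the convolution kernel of $e^{s\Delta/4}$. The following
facts hold on any real stratified group; see
\cite[Propositions 1.68 and 1.74]{FS}, and \cite[Chapter IV]{VSC} for
strict positivity.

\begin{quote}
The function $\rho_s(x)$ is smooth on $(0,\infty)\times G$ and satisfies
$\partial_s\rho_s=\frac14\Delta\rho_s$. Each $\rho_s$ is a strictly
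positive Schwartz function with integral $1$, and
$\rho_s(x^{-1})=\rho_s(x)$.
\end{quote}

By \eqref{dilate}, composition with $\delta_\lambda$ intertwines
$e^{s\Delta/4}$ and $e^{s|\lambda|^2\Delta/4}$. Evaluating at $e$ gives
\begin{equation}\label{scale}
\int_G(u\circ\delta_\lambda)\,\rho_s\,dx=\int_Gu\,\rho_{|\lambda|^2s}\,dx,
\qquad\lambda\neq0 .
\end{equation}
In particular $\rho_s$ is invariant under the rotations
$\delta_{e^{i\theta}}$. It is also a rescaling of $\rho_1$, so its Schwartz
seminorms are locally bounded in $s>0$.

Call a smooth function \defword{tame} if it and each of its partial
derivatives are bounded by polynomials. If a tame function has a positive
lower bound, then its real powers are tame. For tame $u$ and $s>0$, set
\begin{equation}\label{Ps}
\begin{split}
P_su(x)=\int_Gu(xy)\rho_s(y)\,dy
&=\int_Gu(x\,\delta_{\sqrt s}\,y)\rho_1(y)\,dy\\
&=\int_Gu(z)\rho_s(z^{-1}x)\,dz .
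\end{split}
\end{equation}
Since the kernels are Schwartz functions, we may differentiate under these
integrals and integrate by parts. The second integral shows that $P_su$ is
tame, with bounds uniform for bounded $s$, and that $P_su(x)$ is continuous
on $[0,\infty)\times G$ if we put $P_0u=u$. The third integral and the heat
equation for $\rho_s$ give
\begin{equation}\label{heat}
\partial_sP_su=\tfrac14\Delta P_su,\qquad
\frac d{ds}\int_Gu\,\rho_s\,dx=\frac14\int_G\Delta u\,\rho_s\,dx .
\end{equation}

\begin{notation}
From now on $a>0$ is fixed. We write $L^q=L^q(G,\rho_a\,dx)$ and
$\|f\|_q=(\int|f|^q\rho_a\,dx)^{1/q}$ for $0<q<\infty$. The inner product
of $L^2$ is $(\cdot,\cdot)$.
\end{notation}

\section{Density of holomorphic polynomials}\label{sec:poly}

The classical procedure of dilating and then truncating the Taylor series
applies to the entire functions $\lambda\mapsto f(\delta_\lambda x)$.

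\begin{proposition}\label{prop:dense}
Let $0<q<\infty$ and $f\in\cH\cap L^q$.
\begin{enumerate}[(a)]
\item $\|f\circ\delta_r\|_q\le\|f\|_q$ for $0<r\le1$.
\item $f$ is a limit in $L^q$ of elements of $\cP$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M_r(x)=\frac1{2\pi}\int_0^{2\pi}|f(\delta_{re^{i\theta}}x)|^q\,d\theta$.
Rotation invariance gives $\int M_r\,\rho_a\,dx=\|f\circ\delta_r\|_q^q$.
The function $\lambda\mapsto|f(\delta_\lambda x)|^q$ is subharmonic on
$\mathbb C$, so $M_r\le M_1$. This proves (a).

By (a) and Fatou's lemma, applied to the nonnegative functions
$2^q(|f|^q+|f\circ\delta_r|^q)-|f-f\circ\delta_r|^q$, we have
$f\circ\delta_r\to f$ in $L^q$ as $r\uparrow1$. Now fix $r<R<1$. Bounding
the same subharmonic function by its Poisson integral gives
$|f(\delta_\lambda x)|^q\le\frac{1+R}{1-R}M_1(x)$ for $|\lambda|=R$.
Cauchy's estimates for \eqref{taylor} then yield
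\[
\sum_kr^k|f_k|\le C_{r,R,q}\,M_1^{1/q}\in L^q .
\]
By dominated convergence, the polynomials $\sum_{k\le N}r^kf_k$ tend to
$f\circ\delta_r$ in $L^q$.
\end{proof}

\begin{remark}\label{rem:spaces}
The space $\cH\cap L^q$ is closed in $L^q$, because $|f|^q$ has the
sub-mean value property and $\rho_a$ is locally bounded below. In
\cite{EGS}, $\cH L^q(\rho_a)$ means $\cH\cap L^q$ if $q\ge1$, and the
$L^q$-closure of $\cH\cap L^2$ if $q<1$. By (b), it equals $\cH\cap L^q$ in
both cases. Part (b) for $q<1$ answers \cite[Question 4.4]{EGS}.
\end{remark}

\section{The Dirichlet form and the operator $B$}\label{sec:B}

Let $Q$ be the closure in $L^2$ of the form
\begin{equation}\label{Q}
Q(f,g)=\int_G\nabla f\cdot\nabla\bar g\,\rho_a\,dx,\qquad f,g\in C_c^\infty(G).
\end{equation}
A smooth $f$ lies in $\cD(Q)$ if and only if $f,|\nabla f|\in L^2$, and
\eqref{Q} remains valid for such functions. For ``if'', multiply $f$ by
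$\psi\circ\delta_{1/N}$, where $\psi\in C_c^\infty(G)$ equals $1$ near $e$;
these cutoffs have gradient $O(1/N)$. For ``only if'', note that
convergence in $L^2$ implies convergence as distributions.

In particular $\cP\subset\cD(Q)$. So the restriction of $Q$ to
$\cH\cap\cD(Q)$ is a closed, densely defined form on $\cH\cap L^2$. Let $B$
be its nonnegative self-adjoint generator. The next formula is
\cite[Corollary 5.7]{EGS}. We prove it by condensing the computation and
the rotation argument used there.

\begin{proposition}\label{prop:B}
For $f\in\cH\cap L^2$ and $t\ge0$,
\begin{equation}\label{semigroup}
e^{-tB}f=f\circ\delta_{e^{-2t/a}} .
\end{equation}
\end{proposition}

\begin{proof}
Fix $f\in\cP_k$ and let $S=Q-\frac{2k}a(\cdot,\cdot)$. If $g\in\cP_k$, then
$\int f\bar g\,\rho_s\,dx=(s/a)^k(f,g)$ by \eqref{scale}. Hence, by
\eqref{product} and \eqref{heat},
\[
Q(f,g)=\frac12\int_G\Delta(f\bar g)\,\rho_a\,dx
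=2\frac d{ds}\Big|_{s=a}\int_Gf\bar g\,\rho_s\,dx=\frac{2k}a(f,g),
\]
that is, $S(f,g)=0$.

Now let $g\in\cH\cap\cD(Q)$ be arbitrary. The form $S$ is rotation
invariant by \eqref{dilate} and \eqref{scale}, so
$S(f,g)=S(f,e^{-ik\theta}g\circ\delta_{e^{i\theta}})$. By \eqref{taylor},
the second argument has mean $g_k$ over $\theta\in[0,2\pi]$, and so its
gradient has mean $\nabla g_k$. Its $L^2$ norm and that of its gradient do
not depend on $\theta$. Fubini's theorem therefore gives
$S(f,g)=S(f,g_k)=0$.

Thus $f\in\cD(B)$ and $Bf=\frac{2k}af$, which proves \eqref{semigroup} on
$\cP$. By Proposition \ref{prop:dense} it extends to $\cH\cap L^2$.
\end{proof}

As in \cite{EGS}, $e^{-tB}$ acts on $\cH\cap L^q$ by restriction if $q>2$
and by continuous extension if $q<2$. Proposition \ref{prop:dense} shows
that the extension exists and that \eqref{semigroup} holds for every $q$.

\section{Strong hypercontractivity}\label{sec:strong}

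\begin{theorem}\label{thm:main}
Let $G$ be any stratified complex Lie group. If $0<q\le p<\infty$ and
$t\ge\frac a4\log(p/q)$, then $\|e^{-tB}f\|_p\le\|f\|_q$ for every
$f\in\cH\cap L^q$.
\end{theorem}

\begin{proof}
Put $\kappa=e^{4t/a}$, so that $\kappa\ge1$ and $p\le\kappa q$. Suppose
first that $f\in\cP$. For $\epsilon>0$, the function
$u=(|f|^2+\epsilon)^{q/2}$ is tame.

\emph{Step 1: $P_su$ is log-subharmonic.} For each $y\in G$, the function
$x\mapsto f(xy)$ is holomorphic. So $u_y(x):=u(xy)$ is log-subharmonic by
Lemma \ref{lem:lsh}. Since $P_su=\int u_y\,\rho_s(y)\,dy$, the
Cauchy--Schwarz inequality gives
\begin{equation}\label{key}
|\nabla P_su|^2\le\Big(\int_G\sqrt{u_y\,\Delta u_y}\;\rho_s(y)\,dy\Big)^2
\le P_su\;\Delta P_su .
\end{equation}

\emph{Step 2: interpolation.} For $0\le s\le a/\kappa$, let
\[
U_s=P_{a-\kappa s}u,\qquad\Phi(s)=P_s(U_s^\kappa)(e).
\]
Since $U_s\ge\epsilon^{q/2}$, the powers of $U_s$ are tame uniformly in
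$s$. Hence $\Phi$ is continuous on $[0,a/\kappa]$, and in the interior we
may differentiate $\Phi(s)=\int U_s^\kappa\rho_s\,dx$ under the integral.
By \eqref{heat}, the chain rule and \eqref{key},
\begin{align*}
4\Phi'(s)&=\int_G\big(\Delta(U_s^\kappa)-\kappa^2U_s^{\kappa-1}\Delta U_s\big)\rho_s\,dx\\
&=\kappa(\kappa-1)\int_GU_s^{\kappa-2}\big(|\nabla U_s|^2-U_s\,\Delta U_s\big)\rho_s\,dx\le0 .
\end{align*}
Therefore
\[
\int_Gu^\kappa\rho_{a/\kappa}\,dx=\Phi(a/\kappa)\le\Phi(0)=\Big(\int_Gu\,\rho_a\,dx\Big)^\kappa .
\]
Let $\epsilon\downarrow0$ and use \eqref{scale}. Since $p\le\kappa q$, we obtain
\[
\|f\circ\delta_{\kappa^{-1/2}}\|_p\le\|f\circ\delta_{\kappa^{-1/2}}\|_{\kappa q}\le\|f\|_q .
\]

A general $f\in\cH\cap L^q$ is a limit of polynomials in $L^q$ and, along a
subsequence, Lebesgue almost everywhere. Fatou's lemma extends the
inequality to $f$. Finally, $f\circ\delta_{\kappa^{-1/2}}=e^{-tB}f$ by
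\eqref{semigroup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:EGS}]
We have $e^{2\beta(1/q-1/p)}\ge1$, so by Theorem \ref{thm:main} and Remark
\ref{rem:spaces} it is enough to show that $c\ge a/2$.

Let $z_j(x)$ be the coefficient of $\xi_j$ in the $V_1$ component of $x$,
and let $\ell=\Re z_1$. Since $\ell(xy)=\ell(x)+\ell(y)$, we have
$\nabla\ell=(1,0,\dots,0)$. By \eqref{heat}, for real $\tau$ the function
$\chi(s)=\int e^{i\tau\ell}\rho_s\,dx$ satisfies $\chi'=-\tau^2\chi/4$, and
$\chi(0+)=1$. So under $\rho_a$, the variable $\ell$ is centered Gaussian
with variance $a/2$. For real $\lambda$, the function
$f=e^{\lambda\ell-a\lambda^2/2}$ thus belongs to $\cD(Q)$ and has
\[
\|f\|_2=1,\qquad Q(f,f)=\lambda^2,\qquad\int_Gf^2\log f\,\rho_a\,dx=\frac{a\lambda^2}2 .
\]
Now \eqref{LSI} reads $a\lambda^2/2\le c\lambda^2+\beta$. Let $\lambda\to\infty$.
\end{proof}

\begin{remark}\label{rem:sharp}
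The time in Theorem \ref{thm:main} is optimal on every $G$. For
$f=e^{\lambda z_1}$ with $\lambda$ real, the Gaussian law of $\ell$ gives
\[
\frac{\|e^{-tB}f\|_p}{\|f\|_q}=\exp\Big(\frac{a\lambda^2}4\big(pe^{-4t/a}-q\big)\Big),
\]
which is unbounded in $\lambda$ when $t<\frac a4\log(p/q)$.
\end{remark}

\begin{remark}
Step 1 never compares $\nabla P_su$ with $P_s\nabla u$. It uses instead
that every \emph{right} translate of $u$ is log-subharmonic for the
\emph{left}-invariant operator $\Delta$. Holomorphy supplies this property.
We make no claim about the general log-subharmonic functions of
\cite{eldredge}.
\end{remark}

\section{The complex Heisenberg groups and the constants}\label{sec:heis}

For the complex Heisenberg and Heisenberg--Weyl groups,
\cite[Section 8]{EGS} obtains contractivity from time $K^2a\log(p/q)$ on,
where $K\ge1$ is the constant in the gradient estimate for H-type groups.
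Theorem \ref{thm:main} and Remark \ref{rem:sharp} show that the exact time
is $\frac a4\log(p/q)$, as it is for $\mathbb C^n$.

\begin{remark}
On a nonabelian group, Theorem \ref{thm:EGS} with $\beta=0$ cannot reach
this time. Suppose \eqref{LSI} held with $c=a/2$ and $\beta=0$. The usual
linearization would give $\operatorname{Var}(f)\le\frac a2Q(f,f)$, with
equality for each $\Re z_j$ and $\Im z_j$. The Euler--Lagrange equations of
these extremals are
\[
X_j\log\rho_a=-\tfrac2a\Re z_j,\qquad Y_j\log\rho_a=-\tfrac2a\Im z_j .
\]
Since $V_1$ generates $\mathfrak g$, they force
$\rho_a=C\exp(-\sum_{j=1}^n|z_j|^2/a)$. This function is not integrable
when $m>1$.
\end{remark}

\end{document}
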